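\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\OO}{\mathrm{O}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{Small orthogonal 2-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
An orthogonal 2-design is a finite family of real orthogonal $d\times d$ matrices which reproduces the Haar average of every quartic form. For every prime power $d$ we construct an exact design with equal weights and $O(d^5)$ elements. In comparison, Carath\'eodory's theorem gives weighted designs with $O(d^8)$ elements, and the real Clifford group has superpolynomial order. When $d$ is a power of four, our design has $d^3(d-1)(d+2)/4$ elements up to sign. We prove that this is exactly the minimum size of a Pauli-invariant design with equal weights in the real Clifford group.
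\end{abstract}
\maketitle

\section{Introduction}

Finite families of matrices which imitate the Haar measure are used in quantum cryptography, tomography and randomized benchmarking \cite{Ch,DCEL,GAE}. The size of such a family measures the randomness needed to sample from it. In every prime power dimension $d$ the unitary group has an exact 2-design with $d^5-d^3$ elements, found by Chau \cite{Ch}; see also \cite{CRCP,GAE}. Less is known for the orthogonal group, whose 2-designs are the basis of real randomized benchmarking \cite{HFGW}. The design used there is the real Clifford group, which exists for $d=2^n$ and has order $2^{\Theta(n^2)}$. The inductive method of \cite{BNOZ} gives exact but very large designs, and the constructions of \cite{OSP} are approximate. The best polynomial bound for exact designs of which we are aware is $O(d^8)$. It follows from Carath\'eodory's theorem, as in the unitary case \cite{RS2}, and it requires weights.

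Here we show that the orthogonal group has explicit 2-designs with equal weights and $O(d^5)$ elements in every prime power dimension. This includes odd dimensions, where there is no real Clifford group. For $d=4^k$ we determine the exact minimum size of a Pauli-invariant design with equal weights in the real Clifford group. We also show that the exponent 5 is optimal, with or without weights, among all designs in which the signs of the columns are randomized separately from the lines they span. For unrestricted designs the lower bound remains of order $d^4$, and we do not close the gap between $d^4$ and $d^5$.

Our designs are products of an orthonormal basis, a permutation and a pattern of signs. This is modelled on the decomposition of Chau's group into cosets of its monomial subgroup. Replacing all sign patterns by a small code is a device from cubature theory \cite{Ku,V}. The bases are real counterparts of those introduced by Roy and Scott \cite{RS1}.

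Section 2 fixes the terminology. Section 3 contains the product construction and two lower bounds. The required systems of bases are built in Section 4. In Section 5 we assemble the designs and state the main results as Theorems \ref{thm:four} and \ref{thm:pp}.

\section{Preliminaries}

Let $d\geq2$. A \emph{family} is a finite sequence of objects with positive weights that sum to one. Its \emph{size} is the length of the sequence, and repetitions are allowed. We write $\E$ for the weighted average over a family. The columns of matrices $O$ and $B$ are denoted by $o_k$ and $b_k$.

A family $\mathcal{X}$ of matrices in $\OO(d)$ is an \emph{orthogonal 2-design} if
\begin{displaymath}
\E\,O^{\otimes4}=\int_{\OO(d)}O^{\otimes4}\,dO,
\end{displaymath}
where $dO$ is the Haar probability measure. This condition does not distinguish $O$ from $-O$, so we identify these two matrices. Since $\Tr(O^TO)=d$, a design also integrates all quadratic forms. Taking each matrix with both signs therefore gives a cubature formula of degree 5 on $\OO(d)$. Let
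\begin{displaymath}
n_+=\frac{(d-1)(d+2)}{2},\qquad n_-=\frac{d(d-1)}{2}
\end{displaymath}
be the dimensions of the spaces of traceless symmetric matrices and of skew-symmetric matrices. Quadratic forms on $\OO(d)$ span a space of dimension $1+n_+^2+n_-^2$. A nonzero member $f$ of this space cannot vanish on a design, because the design integrates $f^2$. Hence every design has at least $1+n_+^2+n_-^2\sim d^4/2$ elements. We call this the \emph{dimension bound}; compare \cite{GAE,RS2}.

Put $T=\int u^{\otimes4}\,du$, where $du$ is the uniform probability measure on the unit sphere of $\R^d$. A family $\mathcal{B}$ of orthonormal bases, written as orthogonal matrices, is a \emph{2-design of bases} if
\begin{equation}\label{eq:bases}
\E\,\frac{1}{d}\sum_{k=1}^d b_k^{\otimes4}=T.
\end{equation}
The nonzero fourth moments of the sphere are
\begin{equation}\label{eq:sphere}
\int u_i^4\,du=\frac{3}{d(d+2)},\qquad \int u_i^2u_j^2\,du=\frac{1}{d(d+2)}\quad(i\neq j).
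\end{equation}
Thus $\langle u^{\otimes4},T\rangle=\lVert T\rVert^2=3/(d(d+2))$ for every unit vector $u$. If $u$ and $u'$ are drawn independently from a family of unit vectors, it follows that
\begin{equation}\label{eq:potential}
\lVert\E\,u^{\otimes4}-T\rVert^2=\E\,\langle u,u'\rangle^4-\frac{3}{d(d+2)}.
\end{equation}

A family $\Pi$ of permutations of $\{1,\ldots,d\}$ is \emph{pairwise uniform} if, whenever $k\neq l$, the pair $(\pi(k),\pi(l))$ is uniformly distributed over the ordered pairs of distinct points. If $d$ is a prime power, the $d(d-1)$ affine maps $x\mapsto ax+b$ of $\F_d$ with $a\neq0$ form such a family with equal weights. The matrix $P_\pi$ is defined by $P_\pi e_k=e_{\pi(k)}$.

A family $\mathcal{D}$ of matrices $\diag(\varepsilon_1,\ldots,\varepsilon_d)$ with $\varepsilon_k=\pm1$ is a \emph{sign array} if every product of two or four of the $\varepsilon_k$ with distinct indices has average zero. Duals of BCH codes give the standard examples \cite{ABI}.

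\begin{lemma}\label{lem:signs}
If $2^n\geq d$, there is a sign array of size $4^n$ with equal weights. In particular, there is one of size less than $4d^2$.
\end{lemma}
\begin{proof}
Choose distinct $\xi_1,\ldots,\xi_d\in\F_{2^n}$. For $a,b\in\F_{2^n}$ put $\varepsilon_k=(-1)^{\mathrm{tr}(a\xi_k+b\xi_k^3)}$, where $\mathrm{tr}$ is the trace to $\F_2$. The product over an index set $I$ has average zero unless $\sum_{k\in I}\xi_k=\sum_{k\in I}\xi_k^3=0$. The first sum is nonzero when $|I|=2$. If four distinct elements $x,y,z,w$ have sum zero, then
\begin{displaymath}
x^3+y^3+z^3+w^3=(x+y)(x+z)(y+z)\neq0.\qedhere
\end{displaymath}
\end{proof}

\section{Orthogonal designs and systems of bases}

An orthogonal matrix is specified by a set of $d$ mutually orthogonal lines, an ordering of the lines, and a unit vector on each line. We show that these three choices can be derandomized separately. We then bound the size of two classes of designs from below.

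\subsection{The product construction}

\begin{proposition}\label{prop:product}
Let $\mathcal{B}$ be a 2-design of bases of $\R^d$, let $\Pi$ be pairwise uniform and let $\mathcal{D}$ be a sign array. Then the family
\begin{displaymath}
\mathcal{B}\Pi\mathcal{D}=(BP_\pi D)_{B\in\mathcal{B},\,\pi\in\Pi,\,D\in\mathcal{D}}
\end{displaymath}
with the product weights is an orthogonal 2-design.
\end{proposition}
\begin{proof}
The columns of $O=BP_\pi D$ are $o_k=\varepsilon_kb_{\pi(k)}$. The columns of $O^{\otimes4}$ are the tensors $o_i\otimes o_j\otimes o_k\otimes o_l$, so it is enough to compute their averages.

If some index occurs an odd number of times, then $\varepsilon_i\varepsilon_j\varepsilon_k\varepsilon_l$ reduces to a product of two or four signs with distinct indices, and the average is zero. Otherwise the signs cancel. Since $\pi(k)$ is uniform, \eqref{eq:bases} gives
\begin{displaymath}
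\E\,o_k^{\otimes4}=\E\,\frac1d\sum_{r=1}^d b_r^{\otimes4}=T.
\end{displaymath}
The tensor $\Omega=\sum_r b_r\otimes b_r$ is the same for all orthonormal bases. For $k\neq l$, pairwise uniformity and \eqref{eq:bases} therefore give
\begin{displaymath}
\E\,o_k\otimes o_k\otimes o_l\otimes o_l=\E\,\frac{1}{d(d-1)}\sum_{r\neq s}b_r\otimes b_r\otimes b_s\otimes b_s=\frac{\Omega\otimes\Omega-dT}{d(d-1)}.
\end{displaymath}
The remaining cases follow by permuting the tensor factors.

This computation uses no property of the distribution of $B$ other than \eqref{eq:bases}. It gives the same values when $B$ is Haar distributed, and in that case $BP_\pi D$ is Haar distributed as well.
\end{proof}

\subsection{Sign-balanced designs}

Call two orthogonal matrices \emph{equivalent} if their corresponding columns agree up to sign. The members of a design which lie in one equivalence class can be written as $O_0D_j$, where $O_0$ is fixed and the $D_j$ are diagonal sign matrices.

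\begin{definition}[Sign-balanced designs]
An orthogonal 2-design is sign-balanced if, for every equivalence class that it meets, the matrices $D_j$ with renormalized weights form a sign array.
\end{definition}

\begin{remark}
Multiplying a sign array by a fixed sign matrix gives a sign array, so the choice of $O_0$ is irrelevant. A mixture of sign arrays is a sign array too. Hence all designs given by Proposition \ref{prop:product} are sign-balanced.
\end{remark}

\begin{proposition}\label{prop:balanced}
Every sign-balanced orthogonal 2-design has size at least
\begin{displaymath}
(1+n_-)\bigl(1+(d-1)n_+\bigr)>\frac{d(d-1)^3(d+2)}{4}.
\end{displaymath}
\end{proposition}
\begin{proof}
The functions $1$ and $\varepsilon_k\varepsilon_l$ with $k<l$ are orthonormal on any sign array. Thus every class that meets the design contains at least $1+n_-$ of its members.

To count the classes, consider the functions
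\begin{displaymath}
f(O)=c+\sum_{k=1}^{d-1}o_k^TA_ko_k,
\end{displaymath}
where $c\in\R$ and the $A_k$ are traceless symmetric matrices. They are constant on classes. Suppose that $f$ vanishes on the design. The design integrates $f^2$, so $f$ vanishes on all of $\OO(d)$. Comparing $f(O)$ with its value after columns $k$ and $d$ are exchanged, we get $u^TA_ku=v^TA_kv$ for all orthonormal pairs $u,v$. Extending $u$ to an orthonormal basis and summing over this basis gives $d\,u^TA_ku=\Tr(A_k)=0$. Hence every $A_k$ is zero, and then so is $c$.

The linear map which sends $(c,A_1,\ldots,A_{d-1})$ to the values of $f$ on the classes that meet the design is therefore injective. Consequently there are at least $1+(d-1)n_+$ such classes.
\end{proof}

\subsection{Designs in the real Clifford group}

Let $d=2^n$ and index the standard basis of $\R^d$ by $\F_2^n$. For $a,b\in\F_2^n$ put
\begin{displaymath}
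X(a)e_x=e_{x+a},\qquad Z(b)e_x=(-1)^{b\cdot x}e_x.
\end{displaymath}
The $d^2$ \emph{Pauli matrices} $X(a)Z(b)$ form an orthogonal basis of the space of real $d\times d$ matrices. Each is symmetric or skew-symmetric, and any two commute or anticommute. Together with their negatives they form a group $\mathcal{P}$. The \emph{real Clifford group} is the normalizer of $\mathcal{P}$ in $\OO(d)$; see \cite{CCKS,NRS}. A family is \emph{Pauli-invariant} if right multiplication by any element of $\mathcal{P}$ only reorders its members.

\begin{proposition}\label{prop:clifford}
Let $\mathcal{X}$ be a Pauli-invariant orthogonal 2-design with equal weights in the real Clifford group. Then its size is divisible by $d^3(d-1)(d+2)/4$.
\end{proposition}
\begin{proof}
The family $\mathcal{X}$ consists of $M$ cosets $O\mathcal{P}$, counted with multiplicity, and has size $d^2M$. Let $\mathcal{W}_+$ be the set of symmetric Pauli matrices other than $I$, and let $\mathcal{W}_-$ be the set of skew-symmetric ones. These are orthogonal bases of the traceless symmetric and of the skew-symmetric matrices, so $|\mathcal{W}_\pm|=n_\pm$.

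Fix one of the two signs and fix $W_0\in\mathcal{W}_\pm$. For $W\in\mathcal{W}_\pm$ define the quartic form
\begin{displaymath}
f_W(O)=d^{-2}\bigl(\Tr(W^TOW_0O^T)\bigr)^2.
\end{displaymath}
By Parseval's identity, $\sum_{W\in\mathcal{W}_\pm}f_W=1$ on $\OO(d)$. The members of $\mathcal{W}_+$ are traceless symmetric involutions, and those of $\mathcal{W}_-$ are orthogonal matrices with square $-I$. In either case they are all conjugate under $\OO(d)$. The functions $f_W$ thus have the same Haar average, which must be $1/n_\pm$.

On the real Clifford group, $f_W(O)$ equals $1$ if $OW_0O^T=\pm W$ and equals $0$ otherwise. It is also constant on each coset $O\mathcal{P}$. The design property shows that $f_W=1$ on exactly $M/n_\pm$ of the $M$ cosets. So $M$ is divisible by both $n_+=(d-1)(d/2+1)$ and $n_-=(d-1)d/2$. Since $d/2$ and $d/2+1$ are coprime, $M$ is divisible by $d(d-1)(d+2)/4$.
\end{proof}

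\section{Systems of bases related to characters of finite abelian groups}

To apply Proposition \ref{prop:product} we need 2-designs consisting of $O(d)$ real bases. Over $\C$, complete sets of mutually unbiased bases serve this purpose in all prime power dimensions. Over $\R$, even a pair of unbiased bases requires a Hadamard matrix, so a different construction is needed.

\subsection{Odd dimensions}

Let $G$ be an abelian group of odd order $d$. Let $J$ contain one character from each complex conjugate pair of nontrivial characters of $G$. We identify $\R^d$ with $\R\oplus\C^J$, with coordinates $x_0$ and $z_\chi$, coordinate vectors $e_0$ and $e_\chi$, and inner product
\begin{displaymath}
x_0x_0'+\mathrm{Re}\sum_{\chi\in J}z_\chi\overline{z_\chi'}.
\end{displaymath}
Let $A$ be another finite abelian group, and attach a character $\phi_\chi$ of $A$ to each $\chi\in J$. Assume that for all $\chi_1,\ldots,\chi_4\in J$,
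\begin{equation}\label{eq:sidon}
\chi_1\chi_2=\chi_3\chi_4\ \textrm{ and }\ \phi_{\chi_1}\phi_{\chi_2}=\phi_{\chi_3}\phi_{\chi_4}\quad\Longrightarrow\quad\{\chi_1,\chi_2\}=\{\chi_3,\chi_4\}.
\end{equation}
For $g\in G$, $a\in A$ and a fifth root of unity $\zeta$, define
\begin{displaymath}
v(g,a,\zeta)=\frac{1}{\sqrt d}\Bigl(e_0+\sqrt2\,\zeta\sum_{\chi\in J}\phi_\chi(a)\chi(g)e_\chi\Bigr),\qquad B_{a,\zeta}=(v(g,a,\zeta))_{g\in G}.
\end{displaymath}
With $\eta=e^{\pi i/20}$, define also the ten orthonormal bases
\begin{displaymath}
C_j=\{e_0\}\cup\{\eta^je_\chi,\ i\eta^je_\chi:\chi\in J\},\qquad j=0,\ldots,9.
\end{displaymath}

\begin{proposition}\label{prop:odd}
Each $B_{a,\zeta}$ is an orthonormal basis. Divide the weight $d/(d+2)$ equally among the $5|A|$ bases $B_{a,\zeta}$, and divide the weight $2/(d+2)$ equally among the ten bases $C_j$. The result is a 2-design of bases. It has equal weights if $|A|=d$.
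\end{proposition}
\begin{proof}
Orthogonality of characters gives
\begin{displaymath}
\langle v(g,a,\zeta),v(g',a,\zeta)\rangle=\frac1d\Bigl(1+2\,\mathrm{Re}\sum_{\chi\in J}\chi(g-g')\Bigr)=\frac1d\sum_{\chi\in\widehat G}\chi(g-g')=\delta_{g,g'}.
\end{displaymath}

To prove \eqref{eq:bases} we compare the averages of all monomials of degree four in $x_0$, $z_\chi$ and $\overline{z_\chi}$. Call a monomial \emph{neutral} if $z_\chi$ and $\overline{z_\chi}$ have the same exponent for each $\chi$.

Consider a monomial which is not neutral. Its average over the sphere is zero, since each complex coordinate can be rotated separately. Its average over the vectors $v(g,a,\zeta)$ is also zero. Indeed, if its total degrees in $z$ and in $\overline z$ differ, they differ by at most four, and the sum over $\zeta$ vanishes. If it is $x_0^2z_{\chi_1}\overline{z_{\chi_2}}$ with $\chi_1\neq\chi_2$, the sum over $g$ vanishes. If it is $z_{\chi_1}z_{\chi_2}\overline{z_{\chi_3}z_{\chi_4}}$, the sum over $(g,a)$ vanishes by \eqref{eq:sidon}. Finally, up to sign, the vectors of the bases $C_j$ which lie in $\C e_\chi$ are the multiples of $e_\chi$ by the 40th roots of unity, each occurring once. Every vector of these bases has only one nonzero coordinate, so the average over the $C_j$ is zero as well.

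The neutral monomials have the following averages, where $\chi\neq\chi'$ and the last column follows from \eqref{eq:sphere}:
\begin{displaymath}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & \textrm{bases }B_{a,\zeta} & \textrm{bases }C_j & \textrm{sphere}\\ \hline
x_0^4 & 1/d^2 & 1/d & 3/(d(d+2))\\
x_0^2|z_\chi|^2 & 2/d^2 & 0 & 2/(d(d+2))\\
|z_\chi|^2|z_{\chi'}|^2 & 4/d^2 & 0 & 4/(d(d+2))\\
|z_\chi|^4 & 4/d^2 & 2/d & 8/(d(d+2))
\end{array}
\end{displaymath}
In each row, $d/(d+2)$ times the first entry plus $2/(d+2)$ times the second equals the third. If $|A|=d$, every basis receives the weight $1/(5(d+2))$.
\end{proof}

We use two choices of $G$ and $A$. Both rely on the fact that, in a field of odd characteristic, $x+y$ and $x^2+y^2$ determine $xy$ and hence the pair $\{x,y\}$.
\begin{itemize}
\item Let $d$ be an odd prime power and let $\psi$ be a nontrivial additive character of $\F_d$. Take $G=A=\F_d$. To the character $g\mapsto\psi(xg)$ attach $a\mapsto\psi(x^2a)$. Then \eqref{eq:sidon} holds, and we obtain $5(d+2)$ bases with equal weights.
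\item For any odd $d$, choose an odd prime $p$ with $d/2<p\leq d$. Take $G=\mathbb{Z}_d$ and $A=\mathbb{Z}_p$. To the character $g\mapsto e^{2\pi ijg/d}$, where $1\leq j\leq(d-1)/2$, attach $a\mapsto e^{2\pi ij^2a/p}$. In this range a congruence $j_1+j_2\equiv j_3+j_4\pmod d$ is an equality of integers, and the indices $j$ are distinct modulo $p$. Thus \eqref{eq:sidon} holds, and we obtain at most $5(d+2)$ weighted bases.
\end{itemize}

\subsection{Even dimensions}

A family of orthonormal bases of $\C^m$ is a \emph{complex 2-design of bases} if its vectors reproduce the spherical average of every polynomial of bidegree $(2,2)$ in $(z,\overline z)$. We need two known results. If $m$ is a prime power, there are $m+1$ mutually unbiased bases of $\C^m$ \cite{WF}, and with equal weights they form such a design \cite{KR}. For every $m$ there is a weighted design consisting of $O(m)$ bases \cite{MG}. The usual passage from complex to real cubature formulas (see, for example, \cite{Ko}) can be arranged so that it respects the division into bases.

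\begin{proposition}\label{prop:even}
A complex 2-design of $r$ bases of $\C^m$ gives a 2-design of $3r$ bases of $\R^{2m}$. Equal weights are preserved.
\end{proposition}
\begin{proof}
Replace each complex basis $(v_k)$ by the three real orthonormal bases $\{\omega v_k,\,i\omega v_k:1\leq k\leq m\}$ with $\omega^3=1$, and give each a third of the weight. Up to sign, $v_k$ is replaced by its multiples by the twelfth roots of unity. Averaging a real quartic form over these multiples extracts its component of bidegree $(2,2)$. The complex design integrates this component correctly, and the other components have spherical average zero.
\end{proof}

\section{Examples}

We now combine Proposition \ref{prop:product} with specific systems of bases. The first example attains the bound of Proposition \ref{prop:clifford}. The second covers all prime powers, and the third treats the remaining dimensions.

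\subsection{Powers of four}

\begin{theorem}\label{thm:four}
Let $d=4^k$ with $k\geq1$. The minimum size of a Pauli-invariant orthogonal 2-design with equal weights in the real Clifford group is exactly
\begin{displaymath}
\frac{d^3(d-1)(d+2)}{4}.
\end{displaymath}
The minimum size of a sign-balanced orthogonal 2-design in $\OO(d)$, with or without weights, is $(1/4+o(1))d^5$ as $k\to\infty$.
\end{theorem}
\begin{proof}
Put $n=2k$. A Kerdock set \cite{CCKS,Ke} is a set $\mathcal{K}$ of $d/2$ quadratic forms on $\F_2^n$ such that the sum of any two distinct members is nonsingular. Such a set exists for every even $n$. For distinct $Q,Q'\in\mathcal{K}$ and all $b\in\F_2^n$ we have
\begin{displaymath}
\sum_{x\in\F_2^n}(-1)^{Q(x)+Q'(x)+b\cdot x}=\pm\sqrt d.
\end{displaymath}
Let $D_Q=\diag((-1)^{Q(x)})$ and $H=d^{-1/2}[(-1)^{x\cdot y}]_{x,y\in\F_2^n}$. Then
\begin{displaymath}
\mathcal{B}=\{I\}\cup\{D_QH:Q\in\mathcal{K}\}
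\end{displaymath}
is the system of $d/2+1$ bases of Cameron and Seidel \cite{CS}, in which vectors from different bases have inner product $\pm d^{-1/2}$. Its $d(d+2)/2$ vectors satisfy
\begin{displaymath}
\E\,\langle u,u'\rangle^4=\frac{2}{d(d+2)}\Bigl(1+\frac{d^2}{2}\cdot\frac1{d^2}\Bigr)=\frac{3}{d(d+2)}.
\end{displaymath}
By \eqref{eq:potential}, $\mathcal{B}$ is a 2-design of bases.

The same system supplies the signs. Let
\begin{displaymath}
\mathcal{D}=\{D_QZ(b):Q\in\mathcal{K},\ b\in\F_2^n\}.
\end{displaymath}
The diagonals of these $d^2/2$ matrices are $\sqrt d$ times the columns of the matrices $D_QH$. For distinct indices, the monomials $u_i^3u_j$ and $u_iu_ju_lu_m$ vanish on the standard basis and have spherical average zero. They therefore have average zero on the other bases of $\mathcal{B}$. This says that $\mathcal{D}$ is a sign array.

Identify $\F_2^n$ with $\F_d$, and let $\Pi$ be the group of affine maps of $\F_d$. By Proposition \ref{prop:product}, $\mathcal{X}=\mathcal{B}\Pi\mathcal{D}$ is an orthogonal 2-design with equal weights and size
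\begin{displaymath}
\Bigl(\frac d2+1\Bigr)\cdot d(d-1)\cdot\frac{d^2}{2}=\frac{d^3(d-1)(d+2)}{4}.
\end{displaymath}
Its members are distinct up to sign. Indeed, the lines spanned by the columns of $BP_\pi D$ determine $B$, their order determines $\pi$, and no two members of $\mathcal{D}$ are proportional.

The matrices $H$, $D_Q$ and $P_\pi$ normalize $\mathcal{P}$, so $\mathcal{X}$ lies in the real Clifford group. Right multiplication by $Z(c)$ preserves $\mathcal{D}$. Since $x\mapsto Q(x+a)+Q(x)$ is affine, we also have $D_QZ(b)X(a)=\pm X(a)D_QZ(b')$ for some $b'$. The factor $X(a)$ is a translation and can be absorbed into $P_\pi$. Hence $\mathcal{X}$ is Pauli-invariant.

The first assertion now follows from Proposition \ref{prop:clifford}. The second follows from Proposition \ref{prop:balanced}, because $\mathcal{X}$ is sign-balanced.
\end{proof}

Thus, on an even number $n$ of qubits, a member of an exact real Clifford 2-design can be specified by $5n+O(1)$ bits, whereas a member of the full group needs $\Theta(n^2)$ bits. Table \ref{tab} lists the first cases.

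\begin{table}[htbp]
\centering
\caption{Lower bounds and sizes of orthogonal 2-designs. Matrices are counted up to sign.}\label{tab}
\begin{tabular}{r|r|r|r|r}
\toprule
$d$ & Dimension bound & Proposition \ref{prop:balanced} & Theorem \ref{thm:four} & Real Clifford group\\
\midrule
4 & 118 & 196 & 288 & 1152\\
16 & 32626 & 245146 & 276480 & 89181388800\\
64 & 8386498 & 264182626 & 272498688 & $\approx4.1\cdot10^{23}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{All prime powers}

\begin{theorem}\label{thm:pp}
For every prime power $d$ there is an explicit orthogonal 2-design in $\OO(d)$ with equal weights and size at most
\begin{displaymath}
20\,d^3(d-1)(d+2).
\end{displaymath}
In these dimensions the minimum size of a sign-balanced orthogonal 2-design is $\Theta(d^5)$.
\end{theorem}
\begin{proof}
If $d$ is odd, Proposition \ref{prop:odd} with $G=A=\F_d$ gives $5(d+2)$ bases with equal weights. If $d\geq4$ is a power of two, Proposition \ref{prop:even} applied to $d/2+1$ mutually unbiased bases of $\C^{d/2}$ gives $3(d+2)/2$ bases with equal weights. For $d=2$, apply it to a single basis of $\C$.

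Take the $d(d-1)$ affine maps of $\F_d$ for $\Pi$, and take the sign array of Lemma \ref{lem:signs}, which has size less than $4d^2$. Proposition \ref{prop:product} gives a sign-balanced design within the stated bound. Proposition \ref{prop:balanced} gives the lower bound of the same order.
\end{proof}

\subsection{Other dimensions}

Section 4 provides a weighted 2-design of $O(d)$ bases in every dimension, and Lemma \ref{lem:signs} holds in every dimension. Hence any pairwise uniform family $\Pi$ on $d$ points gives a weighted orthogonal 2-design of size $O(d^3|\Pi|)$. If $d-1$ is a prime power, the action of $\PGL(2,d-1)$ on the projective line gives size $O(d^6)$.

For arbitrary $d$, pairwise uniformity is a system of $d^2(d-1)^2$ linear conditions which the uniform distribution on all permutations satisfies. By Carath\'eodory's theorem it has a solution supported on at most $d^4$ permutations. Consequently $\OO(d)$ has a weighted 2-design of size $O(d^7)$ for every $d$. We do not know whether size $O(d^5)$ can be reached in all dimensions.

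\end{document}
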